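\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Cexp}{\mathcal{C}^{\mathrm{exp}}}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\VG}{\mathrm{VG}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
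\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Lebesgue classes and singular series]{Lebesgue classes of motivic exponential functions and convergence exponents of singular series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the exponents $r>0$ for which a non-archimedean oscillatory integral, or any function of motivic exponential class, lies in $L^r$ form an open interval with rational end points. In large residue characteristic, this interval comes from a finite list which is independent of the local field and of the parameters. Our estimates are uniform in the field, so they can be summed over all places of a global function field. We deduce that the singular series of an arbitrary system of polynomials over $\FF_Q[t]$, in large characteristic, has a rational or infinite exponent of convergence, and that this exponent is not attained.
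\end{abstract}

\maketitle

\section{Introduction}

The singular series of a system $P=(P_1,\dots,P_m)$ of polynomials in $n$ variables over $\ZZ$ is
\[
\fS_P(r)=\sum_{\theta\in(\QQ/\ZZ)^m}|S_P(\theta)|^r,
\]
where $S_P(\theta)$ is the mean value of the periodic function $z\mapsto \exp(2\pi i\,\theta\cdot P(z))$ on $\ZZ^n$. The same definition works over $\FF_Q[t]$. The problem of finding the real numbers $r$ for which this series converges goes back to Hua \cite{Hua}, who treated $P=(z,z^2,\dots,z^m)$; see \cite{ACK} for further systems. For an arbitrary system one does not expect a formula, but one can ask whether the critical exponent is rational and whether it is attained.

There is a local question underneath. Up to normalization, the Euler factor of $\fS_P(r)$ at a local field $K$ is the integral of $|E|^r$ over $K^m$, where
\begin{equation}\label{eq.E}
E(y)=\int_{\cO_K^n}\psi(y\cdot P(z))\,dz
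\end{equation}
and $\psi$ is an additive character. The function $E$ belongs to the class $\Cexp$ of motivic exponential functions of Cluckers--Loeser \cite{CL}, which is stable under integration. If $r$ is an even integer, then $|E|^r$ is in that class too, but for other $r$ there is no reason for it to be. So one is led to ask for the \emph{Lebesgue class} of a function $f$ in $\Cexp$, that is, for the set of all $r>0$ with $f\in L^r$.

The main result of this paper answers the local question in families and uniformly in the local field (Theorem~\ref{thm.main}). Lebesgue classes are open intervals with rational end points, and only finitely many of them occur in a family. Which one occurs is decided by the vanishing of finitely many $\Cexp$ functions of the parameters. This gives a transfer principle for $L^r$-integrability between characteristic zero and large positive characteristic, for all $r$ at once (Corollary~\ref{cor.classes}).

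The proof determines $\int|f|^r$ up to a factor which does not depend on the field. This lets us pass to Euler products. Over a global function field of large characteristic, their domains of convergence are open rational polyhedra (Theorem~\ref{thm.global}). In particular, the above question on singular series is answered for every system over $\FF_Q[t]$, once the characteristic is large in terms of $m$, $n$ and the degrees (Corollary~\ref{cor.sing}). Over $\ZZ$ we obtain less. We show that moduli $p^j$ with bounded $j$ control all convergent Euler factors at large primes, but we do not prove rationality; Remark~\ref{rem.final} explains the obstacle.

Let us compare this with earlier work. Lebesgue classes of real constructible functions, which do not oscillate, were described by Cluckers--Miller \cite{CM}. For non-oscillating motivic functions, Glazer--Hendel \cite{GH} showed that integrability improves to $L^{1+\varepsilon}$-integrability. For the class $\Cexp$, the loci of integrability and of boundedness and their transfer are due to Cluckers--Gordon--Halupczok \cite{CGH}; see \cite{CGH2} for bounds and limits, and \cite{Clu.survey} for a recent survey. From \cite{CGH} comes the idea that an oscillating function is close to its maximum on a definite proportion of each fibre of a suitable definable map. There, the proportion is a negative power of the size of the residue field. That is enough for questions of convergence over a single field, but not for summing over places. Here we obtain a constant proportion, by an orthogonality argument. For Euler products without oscillation, rationality of the abscissa of convergence goes back to du Sautoy--Grunewald \cite{dSG}; see also Avni \cite{Avni}.

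Our tools are the quantifier elimination of Pas \cite{Pas}, preparation in one variable \cite{CHR}, and the rectilinearization of Presburger sets \cite{Clu.pres}. The global result also uses Deligne's theory of weights \cite{Del}.

\section{Statement of the main results}\label{sec.results}

Let $\Loc_{>M}$ be the collection of non-archimedean local fields $K$ of residue characteristic larger than $M$, each equipped with a uniformizer. We write $\cO_K$, $\cM_K$ and $k_K$ for the valuation ring, its maximal ideal and the residue field, and $q=q_K$ for the cardinality of $k_K$. On a finite field of characteristic $p$, let $\bar\psi(x)=\exp(2\pi i\Tr(x)/p)$, where $\Tr$ is the trace to $\FF_p$. Let $\cD_K$ be the set of additive characters of $K$ which are trivial on $\cM_K$ and induce $\bar\psi$ on $k_K$.

We use the Denef--Pas language, without further constants. It has the ring language on the sorts $\VF$ (valued field) and $\RF$ (residue field), the Presburger language on the sort $\VG$ (value group), and the maps $\ord$ and $\ac$, both extended by $0\mapsto0$. A definable set $X$ is given by a formula, and $X_K$ is its set of points over $K$. An \emph{auxiliary sort} is a finite product of copies of $\RF$ and $\VG$. Auxiliary sorts carry the counting measure, and $K$ carries the Haar measure with $\cO_K$ of measure $1$.

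\begin{conv}
Statements about definable objects are meant for all $K$ in $\Loc_{>M}$ and all $\psi\in\cD_K$, where $M$ depends only on the formulas involved. We enlarge $M$ finitely many times without saying so, and we often omit the indices $K$ and $\psi$.
\end{conv}

\begin{defn}\label{defn.cexp}
For a definable set $X$, the ring $\Cexp(X)$ consists of those collections of functions $f_{K,\psi}\colon X_K\to\CC$ which are finite sums of terms
\begin{equation}\label{eq.term}
a(q)\,q^{\beta_0(x)}\beta_1(x)\cdots\beta_j(x)\sum_{z\in V_x}\psi(h(x,z))\,\bar\psi(e(x,z)).
\end{equation}
Here $a\in\ZZ[q,q^{-1},(1-q^{-i})^{-1}:i\ge1]$, and the set $V\subset X\times\RF^c$ and the maps $\beta_i\colon X\to\VG$, $h\colon X\times\RF^c\to\VF$ and $e\colon X\times\RF^c\to\RF$ are definable.
\end{defn}

This ring contains the characteristic functions of definable sets, and it is closed under complex conjugation. By padding with zero coordinates, we can always use the same $c$ in all terms.

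For the rest of this section, fix a definable set $X$ and a product $Y=\VF^m\times R$, where $R$ is an auxiliary sort. Also fix $f\in\Cexp(X\times Y)$ and a definable map $\alpha\colon X\times Y\to\VG^l$. For $r>0$ and $s\in\RR^l$, put
\[
I_{K,\psi}(x;r,s)=\int_{Y_K}|f(x,y)|^r\,q^{-s\cdot\alpha(x,y)}\,dy\ \in[0,\infty].
\]
By a \emph{rational affine function}, we mean an affine function of $(r,s)$ with coefficients in $\QQ$.

\begin{thm}\label{thm.main}
There exist $M$, finitely many rational affine functions $L_j$, non-negative functions $g_j\in\Cexp(X)$, and a definable set $A\subset X\times\VG^l$ with finite fibres over $X$, such that the following hold for all $K\in\Loc_{>M}$, $\psi\in\cD_K$, $x\in X_K$, $r>0$ and $s\in\RR^l$.
\begin{enumerate}
\item The integral $I_{K,\psi}(x;r,s)$ is finite if and only if $L_j(r,s)<0$ for every $j$ with $g_j(x)\ne0$.
\item If it is finite, then
\[
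I_{K,\psi}(x;r,s)\le C\int_{\{y\,:\,\alpha(x,y)\in A_x\}}|f(x,y)|^r\,q^{-s\cdot\alpha(x,y)}\,dy,
\]
where $C$ depends on $f$, $\alpha$, $r$ and $s$, but not on $K$, $\psi$ or $x$.
\end{enumerate}
\end{thm}

Taking $l=0$ gives the description of Lebesgue classes.

\begin{cor}\label{cor.classes}
There exist $M$ and a finite set of open intervals, with end points in $\QQ\cup\{\infty\}$, such that the following hold for fields in $\Loc_{>M}$.
\begin{enumerate}
\item For each $x$, the set of $r>0$ with $f(x,\cdot)\in L^r(Y_K)$ is empty or is one of these intervals.
\item For each $r>0$, the set of $x$ with $f(x,\cdot)\in L^r(Y_K)$ is the zero locus of a function in $\Cexp(X)$.
\item For each $r>0$, whether $f_{K,\psi}(x,\cdot)\in L^r(Y_K)$ holds for all $x\in X_K$ and all $\psi\in\cD_K$ depends only on the isomorphism class of $k_K$.
\end{enumerate}
\end{cor}

We turn to the global statement. For each place $v$ of a global function field $F$, choose a uniformizer of the completion $F_v$ and a character $\psi_v\in\cD_{F_v}$.

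\begin{thm}\label{thm.global}
Suppose that $X=\VF^{n}$. There exist $M$ and a finite set $\mathcal L$ of rational affine functions with the following property. Let $F$ be a global function field of characteristic larger than $M$, let $x\in F^n$, and let $\mathcal V$ be a set consisting of all but finitely many places of $F$. Then there is a subset $\mathcal L'\subset\mathcal L$ such that, for all $r>0$ and $s\in\RR^l$,
\[
\sum_{v\in\mathcal V}I_{F_v,\psi_v}(x;r,s)<\infty\quad\Longleftrightarrow\quad L(r,s)<0\text{ for all }L\in\mathcal L'.
\]
\end{thm}

The sum on the left is finite exactly when the Euler product $\prod_v(1+I_{F_v,\psi_v}(x;r,s))$ is finite.

To define $\fS_P$ over $\FF_Q[t]$, replace $\QQ/\ZZ$ by $\FF_Q(t)/\FF_Q[t]$, and use the character which applies $\bar\psi$ to the coefficient of $t^{-1}$ in the expansion at infinity.

\begin{cor}\label{cor.sing}\leavevmode
\begin{enumerate}
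\item Given $m,n,\delta$, there exist $M$ and a finite set $T\subset\QQ_{\ge0}\cup\{\infty\}$ such that the following holds. If $\FF_Q$ has characteristic larger than $M$, and $P$ is a system of $m$ polynomials of degree at most $\delta$ in $n$ variables over $\FF_Q[t]$, then there is $r_0\in T$ such that, for $r>0$, the series $\fS_P(r)$ converges if and only if $r>r_0$.
\item Let $P$ be a system over $\ZZ$, and let $\fS_P(r;p^j)$ be the part of $\fS_P(r)$ coming from the $\theta$ of exact order $p^j$. There exist $M$ and $D$, and for each $r>0$ a constant $C$, such that
\[
\sum_{j\ge1}\fS_P(r;p^j)\le C\sum_{j=1}^{D}\fS_P(r;p^j)
\]
for every prime $p>M$ for which the left hand side is finite.
\end{enumerate}
\end{cor}

The plan of the proof is the following. In Section~\ref{sec.vf}, we remove the valued field variables one at a time. Each step replaces $f$ by the mean values of $|f|^2$ on suitable balls, and $r$ by $r/2$. The new function is again of class $\Cexp$, so the step can be repeated. In Section~\ref{sec.proof}, rectilinearization turns the remaining sum into sums of powers of exponential polynomials over $\NN^d$. Each of these either diverges or is comparable to the sum of a fixed finite set of its terms. What is left is a finite sum over the residue field, which we study in Section~\ref{sec.global}.

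\section{Removing the valued field variables}\label{sec.vf}

We first recall the results on definable sets which we need.

\begin{thm}[\cite{Pas}]\label{thm.pas}
Every formula, with valued field variables $x$, is equivalent to a Boolean combination of equations $g(x)=0$, of ring formulas in the $\RF$-variables and terms $\ac g(x)$, and of Presburger formulas in the $\VG$-variables and terms $\ord g(x)$. Here the $g$ are polynomials over $\ZZ$.
\end{thm}

\begin{lem}\label{lem.roots}
Let $h\colon W\times R\to\VF$ be definable, where $R$ is an auxiliary sort. Describe the graph $u=h(w,z)$ as in Theorem~\ref{thm.pas}, using polynomials $g_i(w,u)$. Let $\Theta_w$ be the set of roots of those $g_i(w,\cdot)$ which are not the zero polynomial. Then $h(w,z)\in\Theta_w$ for all $z$. In particular, the number of values of $h(w,\cdot)$ is bounded independently of $w$ and $K$.
\end{lem}

\begin{proof}
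Near a point $u\notin\Theta_w$, the vanishing, the valuation and the angular component of each $g_i(w,\cdot)$ are constant. So $u$ cannot be the only solution of the formula at $(w,z)$.
\end{proof}

Call a map $g$ from a ball $B\subset K$ to $K$ a \emph{similarity} if there is $\mu\ge0$ such that $|g(y)-g(y')|=\mu|y-y'|$ for all $y,y'\in B$. The next statement is cell decomposition with the Jacobian property. It is proved in \cite[Sections~2.5, 2.6 and 2.8]{CHR} for a class of structures which includes the henselian fields of residue characteristic zero in our language, and it passes to $\Loc_{>M}$ by compactness.

\begin{thm}[Preparation]\label{thm.prep}
Let $W$ be a definable set and $R$ an auxiliary sort. Let finitely many definable sets $V\subset W\times\VF\times R$ and finitely many definable functions $h\colon W\times\VF\times R\to\VF$ be given. Then there is a definable map $\pi$ from $W\times\VF$ to an auxiliary sort such that, for each $w\in W_K$, every non-empty fibre $B$ of $\pi(w,\cdot)$ is a point or a ball. Moreover, if $B$ is a ball, then for all the given $V$ and $h$, the set $V_{w,y}\subset R_K$ is the same for all $y\in B$, and $h(w,\cdot,z)$ is a similarity on $B$ for every $z\in R_K$.
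\end{thm}

\begin{thm}[Integration and transfer, {\cite{CL}, \cite[Section~4]{CGH}}]\label{thm.int}\leavevmode
\begin{enumerate}
\item For $f\in\Cexp(X\times Y)$, there is $g\in\Cexp(X)$ such that $g(x)=\int_{Y_K} f(x,y)\,dy$ whenever $f(x,\cdot)$ is integrable.
\item For $g\in\Cexp(X)$, whether $g_{K,\psi}$ is identically zero for all $\psi\in\cD_K$ depends only on the isomorphism class of $k_K$.
\end{enumerate}
\end{thm}

The following observation is the reason why our constants do not depend on $q$.

\begin{lem}\label{lem.ball}
Let $B\subset K$ be a ball, and let $g_1,\dots,g_N\colon B\to K$ be measurable functions whose pairwise differences are similarities. Let $\varphi$ be a complex linear combination of the functions $\psi\circ g_j$, and let $H$ be the mean value of $|\varphi|^2$ on $B$. Then, for every $r>0$,
\[
\frac1{2N}\Big(\frac H2\Big)^{r/2}\le\frac1{\operatorname{vol}B}\int_B|\varphi|^r\le(NH)^{r/2}.
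\]
\end{lem}

\begin{proof}
Let $g$ be a similarity on $B$ with ratio $\mu>0$. It maps $B$ into a ball $B'$ whose radius is $\mu$ times that of $B$. For each $i$, it induces an injection from the set of subballs of $B$ of relative volume $q^{-i}$ to the corresponding set for $B'$. Both sets have $q^i$ elements, so this is a bijection. Hence $g$ pushes the normalized measure of $B$ forward to that of $B'$.

On $B'$, the character $\psi$ is either constant or has mean value zero. The same therefore holds for $\psi\circ g$ on $B$, and this is also true when $\mu=0$. Applying this to the differences, we see that any two of the functions $\psi\circ g_j$ are proportional or orthogonal on $B$.

Thus $\varphi=\sum c_j\chi_j$, with at most $N$ terms, where the $\chi_j$ are pairwise orthogonal and of absolute value $1$. Then $H=\sum|c_j|^2$, and $|\varphi|^2\le NH$ everywhere by Cauchy--Schwarz. This gives the upper bound. For the lower bound, we may assume $H>0$. If $\tau$ is the proportion of $B$ on which $|\varphi|^2\ge H/2$, then $H\le\tau NH+H/2$. So $\tau\ge1/(2N)$.
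\end{proof}

\begin{prop}\label{prop.vf}
Let $Y=\VF^m\times R$, $f$ and $\alpha$ be as in Section~\ref{sec.results}. There exist an auxiliary sort $R'$, a function $H\in\Cexp(X\times R')$, definable maps $\beta\colon X\times R'\to\VG^l$ and $\gamma\colon X\times R'\to\VG$, and a constant $C\ge1$ with the following property. For all $K$, $\psi$ and $x$, all $r>0$ and all functions $\phi\colon\ZZ^l\to\RR_{\ge0}$, each of the two quantities
\[
\int_{Y_K}|f(x,y)|^r\phi(\alpha(x,y))\,dy,\qquad
\sum_{\xi\in R'_K}|H(x,\xi)|^{r/2^m}q^{-\gamma(x,\xi)}\phi(\beta(x,\xi))
\]
is at most $C^{1+r}$ times the other.
\end{prop}

\begin{proof}
We use induction on $m$. For $m=0$, take $H=f$, $\beta=\alpha$ and $\gamma=0$. For $m\ge1$, write $X\times Y=W\times\VF$, where $W=X\times\VF^{m-1}\times R$.

Write $f$ as a sum of terms \eqref{eq.term}, indexed by $i$, with data $\beta_{ij}$, $V_i$, $h_i$ and $e_i$. We apply Theorem~\ref{thm.prep} to the following sets and functions:
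\begin{itemize}
\item the sets $V_i$, and the graphs of $\alpha$, of the $\beta_{ij}$ and of the $e_i$;
\item the functions $(w,y,z,z')\mapsto h_i(w,y,z)-h_{i'}(w,y,z')$ and their zero sets, for all $i$ and $i'$.
\end{itemize}
This gives a definable map $\pi\colon W\times\VF\to R_1$.

Let $B$ be a ball which is a fibre of $\pi(w,\cdot)$. On $B$, the map $\alpha(w,\cdot)$ is constant, and $f(w,\cdot)$ is a linear combination, with constant coefficients, of the functions $\psi(h_i(w,\cdot,z))$. If two of the functions $h_i(w,\cdot,z)$ agree at one point of $B$, then they agree on all of $B$. By Lemma~\ref{lem.roots}, there are therefore at most $N$ distinct ones, where $N\ge1$ is independent of $K$, $w$ and $B$. Their differences are similarities, so Lemma~\ref{lem.ball} applies to $f(w,\cdot)$ on $B$.

Let $(w,\xi)\in W\times R_1$, and suppose that the fibre of $\pi(w,\cdot)$ over $\xi$ is a ball $B$. Let $q^{-\gamma_1(w,\xi)}$ be the volume of $B$, let $\alpha_1(w,\xi)$ be the value of $\alpha(w,\cdot)$ on $B$, and put
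\[
H_1(w,\xi)=q^{\gamma_1(w,\xi)}\int_B|f(w,y)|^2\,dy.
\]
At all other $(w,\xi)$, let these three functions be zero. Then $\gamma_1$ and $\alpha_1$ are definable, and $H_1\in\Cexp(W\times R_1)$ by Theorem~\ref{thm.int}(1).

The fibres which are points make up a countable set, which has measure zero. Summing Lemma~\ref{lem.ball} over the other fibres shows that each of
\[
\int_K|f(w,y)|^r\phi(\alpha(w,y))\,dy,\qquad
\sum_{\xi}H_1(w,\xi)^{r/2}q^{-\gamma_1(w,\xi)}\phi(\alpha_1(w,\xi))
\]
is at most $(2N)^{1+r}$ times the other. Integrate this over $K^{m-1}\times R_K$, using Tonelli's theorem. To finish, apply the induction hypothesis to $H_1$ and $(\gamma_1,\alpha_1)$, with the exponent $r/2$ and the function $(j,\nu)\mapsto q^{-j}\phi(\nu)$ on $\ZZ\times\ZZ^l$.
\end{proof}

Finally, we quote the result on Presburger sets which is used in the next section.

\begin{thm}[Parametric rectilinearization, {\cite[Theorem~3]{Clu.pres}}]\label{thm.rect}
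Every Presburger subset of $\ZZ^k\times\ZZ^b$ has a finite partition into Presburger sets, each of which is the image of a set $\Sigma\times\NN^d$ under an injective $\QQ$-affine map commuting with the projections to $\ZZ^k$. Here $\Sigma\subset\ZZ^k\times\ZZ^{b'}$ is a Presburger set with finite fibres over $\ZZ^k$.
\end{thm}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

We first put functions of value group variables into a normal form, of the kind used in \cite{CGH}. Then we determine when the resulting series converge, and how large they are.

\begin{lem}\label{lem.normal}
Let $H\in\Cexp(W\times\VG^b)$, and let finitely many definable functions $W\times\VG^b\to\VG$ be given. There is a finite definable partition of $W\times\VG^b$ such that each piece is in definable bijection, over $W$, with a set $\Lambda\times\NN^d$, where $\Lambda\subset W\times\VG^{b'}$ has finite fibres over $W$. In the coordinates $(\mu,\lambda)\in\Lambda\times\NN^d$, each of the given functions has the form $\beta'(\mu)+u\cdot\lambda$, with $\beta'$ definable and $u\in\ZZ^d$. Moreover,
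\begin{equation}\label{eq.normal}
H(\mu,\lambda)=\sum_{a,u}c_{a,u}(\mu)\,\lambda^a q^{u\cdot\lambda},
\end{equation}
where $(a,u)$ runs over a fixed finite subset of $\NN^d\times\ZZ^d$ and $c_{a,u}\in\Cexp(\Lambda)$.
\end{lem}

\begin{proof}
Write $(w,\nu)$ for the variables, and write $H$ as a sum of terms \eqref{eq.term}. Describe all sets and graphs which occur as in Theorem~\ref{thm.pas}.

For a $\VF$-valued function $h$ which occurs, use the notation of Lemma~\ref{lem.roots}. The integers $\ord g_i(w,u)$, for $u\in\Theta_w$, form a definable set of bounded size. Enumerating this set in increasing order gives finitely many definable functions of $w$. Let $\eta\colon W\to\VG^k$ consist of these functions, for all $h$, together with the $\VG$-coordinates of $w$ and the terms $\ord g(w)$ in the other formulas.

Then $\nu$ enters the data $V$, $h$ and $e$ only through finitely many Presburger conditions on $(\eta(w),\nu)$. After a finite partition of $W$, each $\VG$-valued function is a Presburger function of $(\eta(w),\nu)$, and hence piecewise $\QQ$-affine. So we can partition $W\times\VG^b$ into finitely many definable sets
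\[
\{(w,\nu): w\in W',\ (\eta(w),\nu)\in\Pi\},
\]
with $\Pi$ a Presburger set, on which $V$, $h$ and $e$ do not depend on $\nu$, and on which the $\VG$-valued functions are affine in $(\eta(w),\nu)$.

Apply Theorem~\ref{thm.rect} to $\Pi$. For each set $\Sigma\times\NN^d$ which it provides, let $\Lambda$ be the set of $(w,\nu')$ with $w\in W'$ and $(\eta(w),\nu')\in\Sigma$. An integer-valued affine function on $\NN^d$ has integer coefficients, so the $\VG$-valued functions have the stated form. Expanding the products in \eqref{eq.term} gives \eqref{eq.normal}.
\end{proof}

\begin{lem}\label{lem.series}
Let $z_1,\dots,z_J\in\RR_{>0}^d$ be distinct, and let $p_1,\dots,p_J$ be non-zero complex polynomials in $d$ variables. Let $D\ge1$ be an integer with $D\ge\sum_j(1+\deg p_j)$. Put $G(\lambda)=\sum_jp_j(\lambda)z_j^\lambda$ for $\lambda\in\NN^d$, and let $\rho>0$.
\begin{enumerate}
\item If $\sum_\lambda|G(\lambda)|^\rho<\infty$, then all coordinates of all $z_j$ are less than $1$.
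\item If all these coordinates are at most $\theta$, where $0<\theta<1$, then
\[
\sum_{\lambda\in\NN^d}|G(\lambda)|^\rho\le C\sum_{\lambda\in\{0,\dots,D-1\}^d}|G(\lambda)|^\rho,
\]
where $C$ depends only on $d$, $D$, $\rho$ and $\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The shifts of $G$ span a finite-dimensional vector space, all of whose elements tend to zero at infinity. Decompose this space into joint generalized eigenspaces for the $d$ shift operators. The component of $G$ for the eigenvalue $z_j$ is $p_j(\lambda)z_j^\lambda$, which is non-zero. So the space contains a joint eigenvector for $z_j$, and this is a non-zero multiple of $\lambda\mapsto z_j^\lambda$. Since it tends to zero, all coordinates of $z_j$ are less than $1$.

(2) Consider the shift operator $T$ in one variable. The function $G$ is annihilated by a product $(T-t_1)\cdots(T-t_D)$ with all $t_i\in[0,\theta]$. Modulo this polynomial, Newton's interpolation formula gives
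\[
T^n\equiv\sum_{j=0}^{\min(n,D-1)}h_{n-j}(t_1,\dots,t_{j+1})\,(T-t_1)\cdots(T-t_j).
\]
Here $h_{n-j}$ is the complete homogeneous symmetric polynomial of degree $n-j$, which is a sum of $\binom nj$ monomials. The right hand side has degree less than $D$, and the sum of the absolute values of its coefficients is at most
\[
\kappa_n=\sum_{j=0}^{\min(n,D-1)}2^j\binom nj\theta^{n-j}.
\]
Using this in each variable, we get
\[
|G(\lambda)|\le\kappa_{\lambda_1}\cdots\kappa_{\lambda_d}\max_{\{0,\dots,D-1\}^d}|G|.
\]
So we can take $C=(\sum_n\kappa_n^\rho)^d$.
\end{proof}

The next proposition contains part (1) of the theorem, together with the estimate needed for global fields.

\begin{prop}\label{prop.finite}
Let $R'$, $H$, $\beta$ and $\gamma$ be as in Proposition~\ref{prop.vf}. There exist $L_j$ and $g_j$ for which Theorem~\ref{thm.main}(1) holds. There is also a definable set $Z\subset X\times R'$, with finite fibres over $X$, such that whenever $I_{K,\psi}(x;r,s)$ is finite, each of
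\[
I_{K,\psi}(x;r,s),\qquad\sum_{\xi\in Z_x}|H(x,\xi)|^{r/2^m}q^{-\gamma(x,\xi)-s\cdot\beta(x,\xi)}
\]
is at most $C(r,s)$ times the other. The constant $C(r,s)$ does not depend on $K$, $\psi$ or $x$.
\end{prop}

\begin{proof}
Put $\rho=r/2^m$. By Proposition~\ref{prop.vf}, we may replace $I_{K,\psi}(x;r,s)$ by the sum of $|H|^\rho q^{-\gamma-s\cdot\beta}$ over all of $R'_K$. Write $R'=\RF^c\times\VG^b$, and apply Lemma~\ref{lem.normal} to $H$, $\beta$ and $\gamma$, with $W=X\times\RF^c$. It suffices to treat one of the resulting pieces $\Lambda\times\NN^d$. Note that $\Lambda$ has finite fibres $\Lambda_x$ over $X$.

On this piece, $H$ has the form \eqref{eq.normal}, and
\[
\gamma+s\cdot\beta=\gamma'(\mu)+s\cdot\beta'(\mu)+\sum_{i=1}^d\ell_i(s)\lambda_i,
\]
where the $\ell_i$ are affine functions with integer coefficients. For each $u$ occurring in \eqref{eq.normal} and each $i\le d$, put
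\[
L_{u,i}(r,s)=\frac{r u_i}{2^m}-\ell_i(s),\qquad
g_{u,i}(x)=\sum_{\mu\in\Lambda_x}\sum_a|c_{a,u}(\mu)|^2 .
\]
By Theorem~\ref{thm.int}(1), the function $g_{u,i}$ lies in $\Cexp(X)$.

Fix $\mu\in\Lambda_x$. Up to a positive factor, the sum over $\lambda$ is $\sum_\lambda|G(\lambda)|^\rho$, where
\[
G(\lambda)=\sum_u\Big(\sum_ac_{a,u}(\mu)\lambda^a\Big)z_u^\lambda,\qquad z_u=\big(q^{L_{u,i}(r,s)/\rho}\big)_{1\le i\le d}.
\]
The points $z_u$ are distinct. By Lemma~\ref{lem.series}, the sum converges if and only if $L_{u,i}(r,s)<0$ for all $i$ and for all $u$ such that some $c_{a,u}(\mu)$ is non-zero. As $\Lambda_x$ is finite, this proves Theorem~\ref{thm.main}(1).

Now fix $(r,s)$. Choose $\varepsilon>0$ such that every negative number among the finitely many $L_{u,i}(r,s)$ is at most $-\varepsilon$. In the convergent case, Lemma~\ref{lem.series}(2) applies with $\theta=2^{-\varepsilon/\rho}$, and with an integer $D$ depending only on the index set in \eqref{eq.normal}. So on this piece we can take $Z$ to be the image of $\Lambda\times\{0,\dots,D-1\}^d$.
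\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Only part (2) remains. Put $A_x=\{\beta(x,\xi):\xi\in Z_x\}$. By Proposition~\ref{prop.finite}, a finite $I_{K,\psi}(x;r,s)$ is at most a constant times the sum of $|H|^{r/2^m}q^{-\gamma-s\cdot\beta}$ over all $\xi$ with $\beta(x,\xi)\in A_x$. Now apply Proposition~\ref{prop.vf}, with $\phi(\nu)=q^{-s\cdot\nu}$ for $\nu\in A_x$ and $\phi(\nu)=0$ otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.classes}]
Use Theorem~\ref{thm.main}(1) with $l=0$. Part (1) follows at once. For (2), take the sum of the $g_j$ over those $j$ with $L_j(r)\ge0$. The condition in (3) says that each of these $g_j$ vanishes identically for all $\psi$. So (3) follows by applying Theorem~\ref{thm.int}(2) to each of the finitely many $g_j$; in particular, $M$ does not depend on $r$.
\end{proof}

\section{Summing over the places of a function field}\label{sec.global}

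Let $U$ be a smooth connected curve over $\FF_Q$. Fix a prime $\ell\nmid Q$ and an isomorphism $\bar\QQ_\ell\cong\CC$. Sheaves are constructible $\bar\QQ_\ell$-sheaves, and ``mixed'' means mixed with integer weights. We use the following results of \cite[Sections~3.3 and 3.4]{Del}. If $\cF$ is mixed of weights at most $w$, then $R^i\pi_!\cF$ is mixed of weights at most $w+i$, and these weights are non-negative if the Frobenius eigenvalues of $\cF$ are algebraic integers. Moreover, the irreducible constituents of a lisse mixed sheaf are pure.

For a closed point $v$ of $U$, let $k_v$ be its residue field, and put $q_v=\#k_v$.

\begin{lem}\label{lem.weights}
Let $\tau$ be a $\QQ$-linear combination of trace functions of mixed sheaves on $U\times\Aff^c$. There is a finite set of pairs $(d,w)$, where $1\le d\le c+1$ is an integer and $w$ is a weight of one of these sheaves, with the following property. For all $\rho>0$ and $\sigma\in\RR$, the series
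\[
\sum_{v}q_v^{-\sigma}\sum_{\xi\in k_v^c}|\tau(v,\xi)|^\rho
\]
converges if and only if $d+\rho w/2<\sigma$ for all these pairs.
\end{lem}

\begin{proof}
Partition $U\times\Aff^c$ into finitely many smooth connected locally closed subschemes $S$ on which all the sheaves are lisse. It suffices to consider the contribution of one $S$. If $S$ does not dominate $U$, it contributes only finitely many terms. So suppose that it does, and put $d=\dim S$.

On $S$, write $\tau=\sum_ic_i\tau_i$. Here the $c_i$ are non-zero rational numbers, and the $\tau_i$ are the trace functions of pairwise non-isomorphic irreducible lisse sheaves $\cF_i$, which are pure. We may assume that the sum is not empty. Let $w$ be the largest of the weights of the $\cF_i$.

Let $S_j$ be the set of points of $S(\FF_{Q^j})$ whose image in $U$ has degree exactly $j$. The fibres of $S\to U$ have dimension at most $d-1$, so the other points of $S(\FF_{Q^j})$ number $O(Q^{j(d-1/2)})$. Put
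\[
m_j(\rho)=Q^{-jd}\sum_{y\in S_j}|Q^{-jw/2}\tau(y)|^\rho .
\]
The summands are bounded and $\#S_j=O(Q^{jd})$, so $m_j(\rho)$ is bounded in $j$. A closed point of degree $j$ gives $j$ points of $U(\FF_{Q^j})$. Hence the contribution of $S$ is
\[
\sum_{j\ge1}\frac{m_j(\rho)}{j}\,Q^{j(d+\rho w/2-\sigma)}.
\]
It is therefore enough to show that $\sum_jm_j(\rho)/j=\infty$.

First take $\rho=2$. If $\cF_i$ and $\cF_{i'}$ both have weight $w$, then $Q^{-jw}\tau_i\overline{\tau_{i'}}$ is the trace function of $\cF_i\otimes\cF_{i'}^\vee$ on $S(\FF_{Q^j})$. The trace formula and the bound on weights give
\[
m_j(2)=\sum_{i,i'}c_ic_{i'}\Tr(\mathrm{Frob}^j\mid V_{ii'})+O(Q^{-j/2}),
\]
where $i$ and $i'$ run over the indices of weight $w$, and
\[
V_{ii'}=H_c^{2d}(S_{\bar\FF_Q},\cF_i\otimes\cF_{i'}^\vee)(d).
\]
By Poincar\'e duality, $V_{ii'}$ is dual to $H^0(S_{\bar\FF_Q},\cF_i^\vee\otimes\cF_{i'})$. So its Frobenius eigenvalues have absolute value $1$. The eigenvalue $1$ occurs if and only if $\operatorname{Hom}(\cF_i,\cF_{i'})\ne0$, that is, if and only if $i=i'$. Consequently, the Ces\`aro means of $m_j(2)$ converge to a number which is at least $\sum_ic_i^2>0$, the sum being over the indices of weight $w$. Since $m_j(2)$ is bounded, it is bounded away from zero on a set of integers $j$ of positive lower density.

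For $\rho\le2$, we have $m_j(2)=O(m_j(\rho))$, because the summands are bounded. For $\rho\ge2$, H\"older's inequality gives $m_j(2)=O(m_j(\rho)^{2/\rho})$. So $m_j(\rho)$ is bounded away from zero on the same set of $j$, and the sum of $1/j$ over that set diverges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.global}]
Let $\FF_Q$ be the field of constants of $F$. Put $\rho=r/2^m$ and $I_v=I_{F_v,\psi_v}(x;r,s)$. By Theorem~\ref{thm.main}(1), the condition that $I_v$ be finite for all $v\in\mathcal V$ is a conjunction of some of the inequalities $L_j(r,s)<0$. Assume that it holds. Then we may discard finitely many places. By Proposition~\ref{prop.finite}, we may also replace $I_v$ by the sum over $Z_x$ given there.

We now express this sum in terms of the residue field. Write $R'=\RF^c\times\VG^b$, and write $H$ as a sum of terms \eqref{eq.term}. Multiplying $H$ by a fixed product of factors $1-q^{-i}$ changes it by a factor which is bounded above and below. So we may assume that the coefficients $a(q)$ lie in $\ZZ[q,q^{-1}]$.

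By Lemma~\ref{lem.roots}, the values over $x$ of each function $h$ occurring in $H$ are roots of finitely many fixed non-zero polynomials over $F$. At almost all places, these values are therefore integral. At those places we have
\[
\psi(h)\bar\psi(e)=\bar\psi(\bar h+e),
\]
where the definable function $\bar h$ is the residue of $h$ when $h$ is integral, and is zero otherwise.

Apply Theorem~\ref{thm.pas} to $Z$, to the sets $V$, to the graphs of the functions $\bar h+e$, and to the graph over $Z$ of the tuple of all $\VG$-valued functions which occur, including the $\VG$-coordinates. Only finitely many polynomials $g$ are involved. Choose a smooth affine curve $U$ with function field $F$, all of whose closed points lie in $\mathcal V$. Shrink $U$ so that the previous paragraph applies at all its closed points, so that $x$ is regular on $U$, and so that each $g(x)$ is either zero or a unit on $U$.

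For $v$ in $U$, we then have $\ord g(x)=0$ and $\ac g(x)=g(\bar x)$, where $\bar x\in k_v^n$ is the residue of $x$. So the fibre at $x$ of each of the above sets is a finite union of products of two factors. The first factor is given by a ring formula with parameter $\bar x$, and the second is a Presburger set. Neither the formula nor the Presburger set depends on $v$. Since $Z_x$ is finite, the products in the last graph which have an infinite Presburger factor are empty, and we can drop them.

Splitting $Z_x$ according to the values of the $\VG$-valued functions, we find that the sum over $Z_x$ equals
\begin{equation}\label{eq.residue}
\sum_{j=1}^Jq_v^{-\sigma_j(s)}\sum_{\xi\in k_v^c}|\tau_j(v,\xi)|^\rho .
\end{equation}
Here the $\sigma_j$ are affine functions with integer coefficients. Each $\tau_j$ is a $\ZZ[q_v,q_v^{-1}]$-linear combination of sums of $\bar\psi(z_1)$, taken over the tuples $z$ in $k_v$ which satisfy a ring formula in $(\bar x,\xi,z)$. These data depend only on which of the $g(x)$ vanish, so they come from a finite list which is independent of $F$ and $x$.

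Next we remove the quantifiers from these ring formulas; compare \cite{Kow}. By \cite{Kie}, in all sufficiently large finite fields, a ring formula in variables $y$ is equivalent to a fixed Boolean combination of formulas $\exists u\ g(y,u)=0$, where $u$ is a single variable and $g$ is a polynomial over $\ZZ$. Where $g(y,\cdot)$ is not the zero polynomial, its number $N(y)$ of roots is at most $\deg g$. There, the characteristic function of $\exists u\ g(y,u)=0$ is
\[
1-\prod_{i=1}^{\deg g}\Big(1-\frac{N(y)}{i}\Big).
\]
Hence the characteristic function of any ring formula is a $\QQ$-linear combination of functions which count the rational points in the fibres of morphisms of finite type over $\ZZ$.

By the trace formula, $\tau_j$ is therefore a $\QQ$-linear combination of trace functions of Tate twists of sheaves $R^i\pi_!\mathcal A$ on $U\times\Aff^c$, where $\mathcal A$ is an Artin--Schreier sheaf. These sheaves are mixed. The twists and the dimensions of the fibres of $\pi$ are bounded independently of $F$ and $x$, and so the weights are too.

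Lemma~\ref{lem.weights} now shows that the sum of \eqref{eq.residue} over $v$ converges if and only if finitely many inequalities
\[
d+\frac{rw}{2^{m+1}}-\sigma_j(s)<0
\]
hold. Their left hand sides are rational affine functions from a finite list which is independent of $F$ and $x$. This list, together with the $L_j$, is the required set $\mathcal L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.sing}]
Regard the coefficients of $P$ as valued field parameters $x$. By Theorem~\ref{thm.int}(1), the function $E(x,y)$ of \eqref{eq.E} is of class $\Cexp$. Let $f$ be its product with the characteristic function of $\{y\notin\cM_K^m\}$. Let $\alpha=(1,\nu)$, where $\nu(y)$ is the least $j\ge0$ with $\cM_K^jy\subset\cM_K^m$. Take $s=(-m,0)$.

Let $K$ be the completion of $\QQ$ or of $\FF_Q(t)$ at a finite place $v$. The restriction of the global character to $K/\cO_K$ is non-trivial on $\cM_K^{-1}/\cO_K$. So it is given by $\theta\mapsto\psi(\varpi\theta)$, for some $\varpi$ of valuation $1$. Since the coefficients of $P$ are integral, $E(x,\cdot)$ is constant on the cosets of $\cM_K^m$, which have volume $q^{-m}$. Therefore
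\[
I_v:=I_{K,\psi}(x;r,s)=\sum_{0\ne\theta\in(K/\cO_K)^m}|S_P(\theta)|^r .
\]
By the Chinese remainder theorem, $\fS_P(r)=\prod_v(1+I_v)$, where $v$ runs over the finite places.

(1) By Theorem~\ref{thm.global}, the set of $r>0$ for which $\fS_P(r)$ converges is cut out by strict rational affine inequalities from a finite list depending only on $m$, $n$ and $\delta$. Since $|S_P|\le1$, this set is closed upwards. So it has the form $(r_0,\infty)$, with $r_0$ as claimed.

(2) Substitute the integer coefficients of $P$ for $x$, so that $X$ becomes a point. The set $A\subset\VG^2$ of Theorem~\ref{thm.main} is finite for every $K$. By Theorem~\ref{thm.pas}, it is contained in a finite set which does not depend on $K$. So its second coordinate is bounded by some $D$. Over $\QQ_p$, the part of $I_v$ on which $\nu=j$ is $\fS_P(r;p^j)$, for $j\ge1$. The claim now follows from Theorem~\ref{thm.main}(2).
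\end{proof}

\begin{rem}\label{rem.final}
We end with two comments on the scope of the results.
\begin{enumerate}
\item The reduction to \eqref{eq.residue} works in the same way over a number field, but we have no analogue of Lemma~\ref{lem.weights} there. Already for $c=0$, one would need the abscissa of convergence of $\sum_p|a_p|^\rho p^{-\sigma}$, where $a_p$ is the difference between the numbers of $\FF_p$-points of two arbitrary varieties over $\QQ$. This asks for lower bounds on Frobenius traces of the kind predicted by the general Sato--Tate conjecture. We leave the rationality of the convergence exponent over $\ZZ$ open.
\item Lemmas~\ref{lem.ball}, \ref{lem.series} and \ref{lem.weights} need no hypothesis on the characteristic. The bound $M$ comes only from the results on definable sets and functions which we quoted. Nothing is claimed here for local fields of small positive characteristic.
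\end{enumerate}
\end{rem}

\end{document}
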